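\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\def\Co{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Na{\mathbb{N}}
\def\D{\mathbb{D}}
\def\sphere{\mathbb{S}}
\def\Sq{\Sigma_q^4}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\id{{\rm id}}
\def\im{{\rm im}\,}
\def\rk{{\rm rk}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\Frac{{\rm Frac}}
\def\pf{\noindent{\it Proof}. }
\def\fidi{\hskip5pt \vrule height4pt width4pt depth0pt \par\medskip}

\begin{document}
\title{Classification of Vector Bundles\\ on the Quantum 4--Sphere $\Sq$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the finitely generated projective modules of rank at least two
over the polynomial algebra $\Sq$, $0<q<1$, of the quantum 4--sphere of
Bonechi, Ciccoli and Tarlini. The rank and the Chern--Connes pairing, or
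charge, identify the algebraic $K_0$--group with $\Z^2$. For each rank
$r\geq2$ and each integer charge there is exactly one module up to isomorphism.
In rank one every charge occurs, but uniqueness fails. Every nonzero bundle,
including the basic instanton bundle, is the sum of a trivial bundle and a
bundle of rank one. We locate in this list all the bundles associated to the
quantum Hopf fibration: the one of spin $n/2$ has rank $n+1$ and charge
$-n(n+1)(n+2)/6$.
\end{abstract}

\section{Introduction}
On the ordinary 4--sphere a complex vector bundle of rank at least two is
determined by its rank and its instanton number, and all line bundles are
trivial. For a quantum sphere the corresponding problem is to list the
finitely generated projective modules over its algebra of functions.

We consider the sphere $\Sq$ that Bonechi, Ciccoli and Tarlini \cite{BCT}
obtained as the quotient of $\sphere^7_q$ by a coisotropic $SU_q(2)$.
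They proved that the module associated to the fundamental corepresentation is
given by an explicit projector $G$, whose pairing with a Fredholm module
equals $-1$. With D\c abrowski they later showed that the fibration is a
coalgebra--Galois extension, and deduced that the modules of all spins are
projective \cite{BCDT}. The computation of their charges was left there for
future work.

For a different quantum Hopf bundle, that of \cite{LPR}, the charges of all
spins were found by D'Andrea, Landi and Pagani \cite{DLP}. Their method uses
tensor products of bimodules, whereas the coaction that defines $\Sq$ is not
multiplicative and the associated modules come with a one--sided structure only.
Classifications of projective modules are known over some $C^*$--algebras of
quantum spheres, by Peterka for the $\theta$--deformed 4--sphere \cite{Pe} and
by Sheu for the odd spheres \cite{Sh}. For $\Sq$ the $C^*$--problem is
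elementary, because the completion is the unitization of the compact operators.
As noticed in \cite{BCT}, this completion does not even distinguish $\Sq$
from a quantum 2--sphere.

In this paper we work with the polynomial algebra itself. We first prove that
it is homologically regular and that its $K_0$--group is freely generated by
$1$ and $G$ (Proposition \ref{K0}). Our main result is that {\it for every
$r\geq2$ the charge is a bijection from the isomorphism classes of bundles of
rank $r$ onto $\Z$} (Proposition \ref{main}). The bound on the rank is optimal.
In rank one the picture differs from the classical one: there are bundles of
every charge, which recalls the $U(1)$ instantons of Nekrasov and Schwarz
\cite{NS}, and there are non trivial bundles of charge zero. We do not classify
the bundles of rank one, and we do not discuss connections. We then compute the
rank and the charge of the bundle of arbitrary spin, which settles the problem
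left in \cite{BCDT} and determines these bundles up to isomorphism
(Proposition \ref{spin}).

The hardest step is the passage from stable isomorphism to isomorphism.
The general stability theorems for Noetherian rings \cite[Chapter 11]{MR}
ask, in their usual form, for a rank larger than the Krull dimension, which here
is at least four. Cancellation in rank two was proved by Stafford for the Weyl
algebras \cite{St} (see also \cite{Be}) and by Artamonov for quantum polynomial
algebras with generic multiparameters \cite{Ar}; in both cases all projective
modules are stably free. From \cite{St} we take the idea of eliminating one
variable at a time by means of modules of finite length. Since $\Sq$ is not
simple and has bundles that are not stably free, we carry out the elimination
for an arbitrary projective module on each stratum of a chain of ideals, and
then glue. This is done in the Appendix.

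\section{Projective Modules and Unimodular Elements}
Algebras are complex and unital, Noetherian means left and right Noetherian,
and modules are left modules unless otherwise stated. A {\it bundle} over $A$
is a finitely generated projective module. We write it as a module of rows
$M=A^de$, with $e$ an idempotent matrix. If $A$ is a Noetherian domain, the
rank of $M$ is its dimension over the division ring of fractions $\Frac\,A$.

To $m=(m_1,\ldots,m_d)\in M$ is attached the right ideal
$$
O(m)=\{\varphi(m)\,|\,\varphi\in{\rm Hom}_A(M,A)\}=m_1A+\ldots+m_dA\;,
$$
and $m$ is {\it unimodular} if $O(m)=A$. We say that $M$ has the {\it shift
property} if, whenever $m\in M$ and $w\in A$ satisfy $O(m)+wA=A$, there is
$n\in M$ such that $m+wn$ is unimodular. Its use is standard.

\begin{lemma}\label{cancel}
If $M$ has the shift property, then $M$ has a direct summand isomorphic to $A$,
and $M\oplus A\simeq N\oplus A$ implies $M\simeq N$.
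\end{lemma}
\pf Taking $m=0$ and $w=1$ gives a unimodular element, which spans a free
summand. If $M\oplus A\simeq N\oplus A$, then $N\simeq(M\oplus A)/A(m,w)$ for a
unimodular $(m,w)$. Choose $m'=m+wn$ and $\varphi$ with $\varphi(m')=1$. The
automorphisms that send $(x,y)$ to $(x+yn,y)$, to $(x,y+\varphi(x)(1-w))$ and to
$(x-ym',y)$, applied in this order, carry $(m,w)$ to $(0,1)$. \fidi

We shall need two classical results.

\begin{proposition}[\cite{Ba,EE}]\label{bass}
Over a commutative Noetherian ring, a bundle of constant rank larger than the
Krull dimension has the shift property.
\end{proposition}

\begin{proposition}[{\cite[Chapters 1, 7, 12]{MR}}]\label{ffr}
Let $A$ be obtained from $\Co$ by finitely many Ore extensions
$A'[x;\theta,\delta]$, with $\theta$ an automorphism, or let it be an Ore
localization of such an algebra. Then $A$ is a Noetherian domain, and every
finitely generated $A$--module has a finite resolution by finitely generated
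free modules.
\end{proposition}

\section{The Quantum Hopf Bundle and its Base}\label{base}
Fix $0<q<1$. As in \cite{BCT}, $U_q(4)$ is the Hopf $*$--algebra of functions on
the quantum unitary group, with unitary fundamental corepresentation
$t=(t_{ij})$. The $*$--subalgebra $\sphere^7_q$ is generated by $z_i=t_{4i}$.
We have $\Delta z_i=\sum_jz_j\otimes t_{ji}$ and
\begin{equation}\label{s7}
\begin{gathered}
z_iz_j=qz_jz_i\quad(i<j),\qquad z_j^*z_i=qz_iz_j^*\quad(i\neq j),\\
z_i^*z_i=z_iz_i^*+(1-q^2)\sum_{j<i}z_jz_j^*,\qquad \sum_iz_iz_i^*=1\;.
\end{gathered}
\end{equation}
Let $\pi:U_q(4)\to C$ be the quotient by the right ideal generated by the
entries of the two off--diagonal $2\times2$ blocks of $t$ and by
$$
t_{11}-t_{44},\quad t_{22}-t_{33},\quad t_{12}+t_{43},\quad t_{21}+t_{34},\quad
t_{11}t_{22}-qt_{12}t_{21}-1\;.
$$
Then $C$ is a right $U_q(4)$--module coalgebra. It coacts on $\sphere^7_q$ by
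$\Delta_\pi=(\id\otimes\pi)\Delta$, and $\Delta_\pi(xy)=\Delta_\pi(x)\Delta(y)$.
The base of the fibration is
$$
B=\Sq=\{x\in\sphere^7_q\,|\,\Delta_\pi x=x\otimes\pi(1)\}\;.
$$
A corepresentation matrix $\rho\in M_d(C)$ has an associated left $B$--module
$$
\E(\rho)=\Big\{F\in(\sphere^7_q)^d\;\Big|\;
\Delta_\pi F_j=\sum_iF_i\otimes\rho_{ij}\Big\}\;.
$$
This construction respects equivalence and direct sums. The next statement
contains what we use from \cite{BCT}; for i) see also \cite[Section 2]{BCDT}.

\begin{proposition}[\cite{BCT}]\label{known}
{\rm i)} There is a coalgebra isomorphism $SU_q(2)\to C$ that sends each
monomial in the matrix generators to the image under $\pi$ of the same monomial
in $t_{ij}$, $i,j\leq2$.

{\rm ii)} The $*$--algebra $B$ is generated by elements $a$, $b$ and $R=R^*$ with
\begin{gather*}
Ra=q^{-2}aR,\quad Rb=q^2bR,\quad ab=q^3ba,\quad ab^*=q^{-1}b^*a,\\
aa^*=q^2a^*a+(1-q^2)R^2,\quad b^*b=q^4bb^*+(1-q^2)R,\\
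aa^*+q^2bb^*=R(1-q^2R)\;.
\end{gather*}

{\rm iii)} The module associated to the fundamental corepresentation is
isomorphic to $\E=B^4G$, where
$$
G=G^2=\begin{pmatrix}q^2R&0&qa&q^2b\\0&q^2R&qb^*&-q^3a^*\\
qa^*&qb&1-R&0\\q^2b^*&-q^3a&0&1-q^4R\end{pmatrix}.
$$

{\rm iv)} $B$ has a $*$--character $\epsilon$ that vanishes on $a,b,R$, and a
$*$--representation $\sigma$ on $\ell^2(\Na^2)$ given by
\begin{align*}
\sigma(R)|n_1,n_2\rangle&=q^{2n_1+2n_2}|n_1,n_2\rangle,\\
\sigma(a)|n_1,n_2\rangle&=q^{n_1+2n_2-1}(1-q^{2n_1})^{1/2}|n_1-1,n_2\rangle,\\
\sigma(b)|n_1,n_2\rangle&=q^{n_1+n_2}(1-q^{2n_2+2})^{1/2}|n_1,n_2+1\rangle.
\end{align*}
The difference $\sigma-\epsilon$ takes trace class values, and
$\tr_\sigma=\tr(\sigma-\epsilon)$ is a trace on $B$ with $\tr_\sigma(\Tr\,G)=-1$.
\end{proposition}

For a bundle $M=B^de$ we put $\rk\,M=\epsilon(\Tr\,e)$, and we call
$\kappa(M)=\tr_\sigma(\Tr\,e)$ the {\it charge} of $M$. Both define
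homomorphisms on $K_0(B)$. The pair $(\rk,\kappa)$ equals $(1,0)$ on $B$,
$(2,-1)$ on $\E$ and $(2,1)$ on $B^4(1-G)$.

The relations become simpler in terms of $X=aa^*+q^2R^2$. This element commutes
with $R$, and
\begin{equation}\label{X}
\begin{gathered}
Xa=q^{-2}aX,\qquad aa^*=X-q^2R^2,\qquad q^2a^*a=X-R^2,\\
Xb=q^4bX,\qquad q^2bb^*=R-X,\qquad b^*b=R-q^2X\;.
\end{gathered}
\end{equation}
In particular $R$ and $X$ are normal, {\it i.e.} $RB=BR$ and $XB=BX$. Write
$a^{(i)}=a^i$ and $a^{(-i)}=a^{*i}$ for $i\geq0$, and likewise for $b$.

\begin{lemma}\label{basis}
The monomials $R^kX^la^{(i)}b^{(j)}$, with $k,l\in\Na$ and $i,j\in\Z$, form a
basis of $B$. The algebra $B$ is a Noetherian domain, graded by $(i,j)\in\Z^2$.
\end{lemma}
\pf The relations show that these monomials span $B$. Suppose that
$\sum a^{(i)}b^{(j)}f_{ij}(R,X)=0$, and apply $\sigma$ to $|n_1,n_2\rangle$ with
$n_1,n_2$ large. The operator $\sigma(a^{(i)}b^{(j)})$ shifts the indices by
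$(-i,j)$ with a nonzero weight. Hence
$f_{ij}(q^{2n_1+2n_2},q^{2n_1+4n_2})=0$ for all large $n_1,n_2$, and $f_{ij}=0$.
By (\ref{X}) a product of nonzero homogeneous elements is nonzero, so $B$ is a
domain. Finally, filter $B$ by giving degree $1$ to $R$ and degree $2$ to
$a,a^*,b,b^*$. In the associated graded algebra these five generators commute up
to nonzero scalars. That algebra is therefore Noetherian, and so is $B$. \fidi

We now describe some quotients and localizations of $B$. Modulo $R$, and also
modulo $X$, the elements $a,a^*,b,b^*$ commute up to powers of $q$. The argument
used for $B$ shows that $B/(R)$ and $B/(X)$ are domains. The algebra $B/(R,X)$
has the basis $a^{(i)}b^{(j)}$. Thus for $x\in\{a,a^*\}$ and $y\in\{b,b^*\}$
the quotient
$$
\Pi(x,y)=B/(R,x^*,y^*)
$$
is a quantum plane with basis $x^iy^j$, whose parameter is not a root of unity.

\begin{lemma}\label{local}
{\rm i)} Proposition \ref{ffr} applies to $\Pi(x,y)$, to
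$(B/(R))[a^{*-1}]$ and to $B[R^{-1}]$.

{\rm ii)} Both $(B/(R))[X^{-1}]$ and $(B/(X))[R^{-1}]$ have the form
$T[c^{\pm1}]$, where $T$ is the quantum torus generated by $a^{\pm1},b^{*\pm1}$
and $c$ is a central variable.
\end{lemma}
\pf i) The first case is clear. In the second, $a=-q^2bb^*a^{*-1}$, and the
monomials $a^{*i}b^jb^{*k}$ with $i\in\Z$, $j,k\in\Na$ form a basis. So we have a
localized quantum affine space.

In the third case we use, up to normalization, the stereographic coordinates of
\cite{BCT}. Put $\alpha=aR^{-1}$, $\beta=bR^{-1}$ and $Z=XR^{-2}$. Each of
$\alpha,\alpha^*$ commutes with each of $\beta,\beta^*$ up to a power of $q$, and
(\ref{X}) gives
\begin{gather*}
Z=1+q^2\alpha^*\alpha,\qquad R^{-1}=\beta^*\beta+q^2Z,\\
\alpha\alpha^*=q^{-2}\alpha^*\alpha+q^{-4}-q^{-2},\qquad
\beta\beta^*=q^2\beta^*\beta+(q^4-q^2)Z\;.
\end{gather*}
The monomials $\alpha^{*i}\alpha^j\beta^{*k}\beta^l$ therefore span a subalgebra
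$W$. Such a monomial is the product of a polynomial in $R^{-1},Z$ and of
$\alpha^{(j-i)}\beta^{(l-k)}$. For the lexicographic order with $R^{-1}>Z$, the
polynomial has leading monomial $R^{-\min(k,l)}Z^{\min(i,j)}$. Hence the
monomials are independent, and $W$ is an iterated Ore extension in
$\alpha^*,\alpha,\beta^*,\beta$. The element $R^{-1}$ is normal in $W$, and
inverting it gives $B[R^{-1}]$.

ii) In both algebras $a,b,b^*$ are invertible by (\ref{X}), and their Laurent
monomials form a basis. We have $b^*b=q^sbb^*$, with $s=4$ in the first algebra
and $s=2$ in the second. The element $c=a^{-s}bb^{*3}$ commutes with $a,b,b^*$,
and it can replace $b$ as a generator. \fidi

\section{The Algebraic $K_0$ of $\Sq$}
The link between the projector $G$ and the quotients of $B$ is that $\E$ resolves
one of the quantum planes.

\begin{lemma}\label{resol}
There is an exact sequence of left $B$--modules
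$$
0\to B\to\E\to B\to\Pi(a,b)\to0\;.
$$
\end{lemma}
\pf The first coordinate maps $\E$ onto $BR+Ba^*+Bb^*=(R,a^*,b^*)$. Its kernel
contains the second row $g_2$ of $G$, and $Bg_2\simeq B$. Let
$v=(0,v_2,v_3,v_4)$ be in the kernel. The last two components of $vG=v$ read
$$
v_3R=qv_2b^*,\qquad qv_4R=-v_2a^*\;.
$$
As $B/(R)$ is a domain, the first equation forces $v_2=q^2yR$ for some $y\in B$.
The same two equations, applied to $v-yg_2$, then give $v=yg_2$. \fidi

\begin{proposition}\label{K0}
Every finitely generated $B$--module has a finite resolution by bundles, and
$(\rk,\kappa)$ is an isomorphism of $K_0(B)$ onto $\Z^2$. For every bundle $M$
and every homomorphism from $B$ to a division ring $\D$, we have
$\dim_\D\D\otimes_BM=\rk\,M$.
\end{proposition}
\pf Let $\F$ be the class of modules that have a finite resolution by bundles
with Euler characteristic in $\Z[B]+\Z[\E]\subset K_0(B)$. If two terms of a
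short exact sequence are in $\F$, so is the third. Call a quotient algebra of
$B$ {\it good} if all its finitely generated modules are in $\F$. We show that
$B$ is good by the usual method of localization and d\'evissage.

Both $B/(R)$ and $A=B/(R,a^*)$ are in $\F$, being the cokernels of the injective
right multiplications by $R$ on $B$ and by $a^*$ on $B/(R)$. By Lemma
\ref{resol}, $\Pi(a,b)=A/Ab^*$ is in $\F$. Hence so is $Ab^*$, which is
isomorphic to $\Pi(a,b^*)$ because $A$ has the basis $a^ib^{(j)}$ and $bb^*=0$
in $A$. By Proposition \ref{ffr} these two planes are good. If $N$ is an
$A$--module, then $b^*N$ is a module over $\Pi(a,b^*)$ and $N/b^*N$ is a module
over $\Pi(a,b)$. So $A$ is good.

Next let $A'\in\F$ be a quotient domain of $B$, and let $z\in A'$ be a nonzero
normal element. Suppose that $A'/(z)$ is good and that Proposition \ref{ffr}
applies to $A'[z^{-1}]$. We claim that $A'$ is good. For a finitely generated
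$A'$--module $N$ we use induction on the length of a free resolution of
$N[z^{-1}]$. If $N[z^{-1}]=0$, the submodules $z^jN$ form a finite filtration
whose factors are $A'/(z)$--modules, so $N\in\F$. Otherwise, after clearing
denominators, the first map of the resolution is the localization of a map
$A'^d\to N$. Its cokernel is in $\F$ by the previous case, and its kernel is in
$\F$ by induction. Hence $N\in\F$.

By Lemma \ref{local} the claim applies to $(B/(R),a^*)$ and then to $(B,R)$.
So $B$ is good, and $[B],[\E]$ generate $K_0(B)$. Their images $(1,0)$ and
$(2,-1)$ form a basis of $\Z^2$, which gives the isomorphism.

It suffices to check the last assertion for $\E$. Over $\D$ the ranks of $G$ and
$1-G$ add up to $4$. Whether or not the image of $R$ is zero, each of these two
matrices has an invertible diagonal $2\times2$ block. So both ranks are $2$. \fidi

\section{Classification of the Bundles}
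To pass from $K_0(B)$ to isomorphism classes we need the following result, which
is proved in the Appendix.

\begin{proposition}\label{shift}
Every bundle of rank at least two over $B$ has the shift property.
\end{proposition}

We can now state the main result of the paper.

\begin{proposition}\label{main}
Let $0<q<1$.

{\rm i)} For every $r\geq2$ and every $k\in\Z$ there is, up to isomorphism,
exactly one bundle of rank $r$ and charge $k$ over $\Sq$. These are all the
bundles of rank at least two.

{\rm ii)} For every $k\in\Z$ there is a bundle $L_k$ of rank one and charge $k$.
For any choice of $L_k$, the bundle in {\rm i)} is $B^{r-1}\oplus L_k$.

{\rm iii)} There is a bundle of rank one and charge zero that is not free.
\end{proposition}
\pf Charges are integers by Proposition \ref{K0}. If $M$ and $N$ have the same
rank $r\geq2$ and the same charge, that proposition gives
$M\oplus B^j\simeq N\oplus B^j$ for some $j$. By Proposition \ref{shift} and
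Lemma \ref{cancel} the copies of $B$ can be cancelled one at a time.

Given $k$, a direct sum of copies of $B$, $\E$ and $B^4(1-G)$ has positive rank
and charge $k$. As long as the rank exceeds one we can split off a copy of $B$,
and we end with a bundle $L_k$. This proves i) and ii).

For iii), let $L$ be the kernel of the map $B^2\to B$,
$(u,v)\mapsto u(1+a)+v(1+b)$. The pairs $(b,-1)$ and $(-1,a)$ are sent to $ba-1$
and $q^3ba-1$. Thus the map is onto and $L\oplus B\simeq B^2$. If $L$ were free,
the kernel $L'$ of the same map over $\Pi(a,b)$ would be free of rank one. Over
$\Pi(a,b)$, the 6--dimensional space of pairs of degree $\leq1$ maps onto the
6--dimensional space of polynomials of degree $\leq2$. So a generator of $L'$
would have degree at least $2$, and the elements of $L'$ of degree $\leq2$ would
span at most a line. But the pairs of degree $\leq2$ form a space of dimension
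$12$, which is mapped into a space of dimension $10$. This is a
contradiction. \fidi

Since a bundle of rank zero over a Noetherian domain vanishes, the positive cone
of $K_0(\Sq)=\Z^2$ is $\{(r,k)\,|\,r\geq1\}\cup\{(0,0)\}$.

\begin{remark}{\rm
The splitting $\E\simeq B\oplus L_{-1}$ can be seen directly. The functional
$v\mapsto(v_4-q^4v_3)/(1-q^4)$ takes the value $1$ on the sum of the last two
rows of $G$. It has a pole at $q=1$, where the instanton bundle has no nowhere
vanishing section.}
\end{remark}

\section{Chern--Connes Pairing for All Spins}
By Proposition \ref{known}, every finite dimensional corepresentation of $C$ is
a direct sum of the irreducible ones $\rho_n$, of dimension $n+1$. Put
$\E_n=\E(\rho_n)$, so that $\E_0=B$ and $\E_1\simeq\E$.

If $\rho$ is a corepresentation matrix of $C$ and $u$ is one of $U_q(4)$, the
elements $\rho_{ij}\cdot u_{IJ}$ form a corepresentation matrix $\rho\cdot u$ of
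$C$. We combine this operation with the Koszul complex of $z_1,\ldots,z_4$.
The model is the classical vanishing of the Euler class of a representation on
its unit sphere. Its analogue for quantum circle bundles appears in \cite{ABL},
and unitaries similar to the one below are constructed in \cite{HL}.

For $I=\{i_1<\ldots<i_k\}\subset\{1,2,3,4\}$ let
$$
e_I=\sum_{s\in S_k}(-q)^{\ell(s)}e_{i_{s(1)}}\otimes\ldots\otimes e_{i_{s(k)}},
\qquad \nu_i(I)=\#\{j\in I\,|\,j>i\}\;.
$$
For the coaction $e_i\mapsto\sum_je_j\otimes t_{ji}$, the $e_I$ with $|I|=k$ span
a subcomodule of $(\Co^4)^{\otimes k}$, the $k$--th quantum exterior power. They
are orthogonal and of equal norm, so the corresponding corepresentation matrix
$u^k$ is unitary. Let $u=\bigoplus_{k=0}^4u^k=u^{\rm ev}\oplus u^{\rm odd}$. Let
$\partial$ be the $16\times16$ matrix whose nonzero entries are
$$
\partial_{I\setminus i,\,I}=(-q)^{\nu_i(I)}z_i,\qquad i\in I\;.
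$$

\begin{lemma}\label{koszul}
For every $\rho$, right multiplication by $U=\partial+\partial^*$ is an
isomorphism of $B$--modules
$\E(\rho\cdot u^{\rm ev})\to\E(\rho\cdot u^{\rm odd})$.
\end{lemma}
\pf The entries of $\partial^2$ are multiples of $z_iz_j-qz_jz_i$ with $i<j$.
The off--diagonal entries of $\partial\partial^*+\partial^*\partial$ are
multiples of $z_j^*z_i-qz_iz_j^*$ with $i\neq j$. All of them vanish by
(\ref{s7}). With $\nu_i=\nu_i(I)$, the diagonal entry at $I$ is
$$
\sum_{i\notin I}q^{2\nu_i}z_iz_i^*+\sum_{i\in I}q^{2\nu_i}z_i^*z_i
=\sum_j\Big(q^{2\nu_j}+(1-q^2)\sum_{i\in I,\,i>j}q^{2\nu_i}\Big)z_jz_j^*=1\;,
$$
because the inner sum is $1+q^2+\ldots+q^{2\nu_j-2}$. Hence $U^2=1$.

We have $e_I=\sum_{i\in I}(-q)^{\nu_i}e_{I\setminus i}\otimes e_i$, and the map
$e_i\mapsto z_i$ is colinear. Therefore
$$
(1\otimes u)\,\Delta(\partial)=(\partial\otimes1)(1\otimes u)\;.
$$
Taking adjoints and using the unitarity of $u$, we get the same identity for
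$\partial^*$, and so for $U$. If $F=(F_{jJ})\in\E(\rho\cdot u)$, it follows that
\begin{align*}
\Delta_\pi\Big(\sum_JF_{jJ}U_{JI}\Big)
&=\sum_{i,J,K}(F_{iK}\otimes\rho_{ij}\cdot u_{KJ})\,\Delta(U_{JI})\\
&=\sum_{i,K,L}F_{iK}U_{KL}\otimes\rho_{ij}\cdot u_{LI}\;.
\end{align*}
Thus $F\mapsto FU$ is a $B$--linear involution of $\E(\rho\cdot u)$. It
exchanges the even and the odd part. \fidi

\begin{proposition}\label{spin}
For every $n\geq0$ the module $\E_n$ is a bundle, with
$$
\rk\,\E_n=n+1,\qquad \kappa(\E_n)=-k_n,\qquad k_n=\frac{n(n+1)(n+2)}6\;.
$$
For $n\geq1$ there are isomorphisms $\E_n\simeq B^n\oplus L_{-k_n}$ and
$\E_n\oplus B^{2k_n-n-1}\simeq\E^{k_n}$.
\end{proposition}
\pf The Hopf algebra map $\chi:U_q(4)\to\Co[\zeta^{\pm1}]$,
$t\mapsto{\rm diag}(\zeta,\zeta^{-1},\zeta^{-1},\zeta)$, vanishes on $\ker\pi$.
It induces a map on $C$, also written $\chi$, with
$\chi(x\cdot y)=\chi(x)\chi(y)$. Under Proposition \ref{known} i) this map is the
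restriction from $SU_q(2)$ to its torus. Hence
$$
\chi(\Tr\,\rho_n)=\chi_n=\frac{\zeta^{n+1}-\zeta^{-n-1}}{\zeta-\zeta^{-1}}\;,
$$
and a corepresentation of $C$ is determined by its character. The characters of
$u^{\rm ev}$ and $u^{\rm odd}$ are $\zeta^2+6+\zeta^{-2}$ and
$4(\zeta+\zeta^{-1})$. We multiply them by $\chi_n$ and use $\chi_{-1}=0$,
$\chi_{-2}=-\chi_0$. With exponents denoting direct sums, Lemma \ref{koszul}
becomes
\begin{gather*}
\E_2\oplus\E_0^5\simeq\E_1^4,\qquad \E_3\oplus\E_1^6\simeq\E_2^4\oplus\E_0^4,\\
\E_{n+2}\oplus\E_n^6\oplus\E_{n-2}\simeq\E_{n+1}^4\oplus\E_{n-1}^4\qquad(n\geq2)\;.
\end{gather*}
By induction every $\E_n$ is a direct summand of a bundle, and so is a bundle.
Both the ranks and the charges satisfy
$$
y_{n+2}-4y_{n+1}+6y_n-4y_{n-1}+y_{n-2}=0\quad(n\geq0),
$$
with $y_{-1}=0$ and $y_{-2}=-y_0$. A solution is fixed by $y_0$ and $y_1$. The
polynomials $n+1$ and $-k_n$ have degree at most three and are odd in $n+1$, so
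they are solutions. They also have the required initial values. The two
isomorphisms follow from Proposition \ref{main}. \fidi

\bigskip
\noindent
{\large\bf Appendix.} {\bf Proof of Proposition \ref{shift}}

\medskip
\noindent
Let $A$ be a Noetherian domain and let $M=A^de$ be a bundle of rank at least two.
Fix $m\in M$ and $w\in A$. A {\it shift} of $m$ is an element $m+wn$ with
$n\in M$. Shifts do not change the right ideal $O(m)+wA$.

We call an algebra $\Lambda$ with $A\subset\Lambda\subset\Frac\,A$
{\it admissible} if it is Noetherian and the following two conditions hold.
\begin{itemize}
\item Every finite subset of $\Lambda$ is carried into $A$ by left
multiplication by some element of $A$ that is invertible in $\Lambda$.
\item Either $\Lambda$ is simple, or $\Lambda=\Lambda'[c^{\pm1}]$ with $c$ a
central variable and $\Lambda'$ simple with centre $\Co$.
\end{itemize}
In the second alternative every two--sided ideal is generated by a polynomial in
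$c$.

We shall use twice the following observation. Let $S\subset\Frac\,A$ be a
subalgebra, let $V\subset\Frac\,A$ be an $S$--bimodule that is Noetherian on the
right, and let $W\subset V$ be a right submodule. For a unit $s$ of $S$,
\begin{equation}\label{inv}
sW\subset W\quad\Longrightarrow\quad s^{-1}W=W\;,
\end{equation}
because the ascending chain $s^{-j}W$ stops.

\begin{lemma}\label{kernel}
Let $\Lambda$ be admissible and let $\varphi\in{\rm Hom}_A(M,A)$. There are
finitely many elements $n^i\in\ker\varphi$ whose coordinates $n^i_j$ generate
$\Lambda$ as a right ideal.
\end{lemma}
\pf The right ideal $I=\sum_{n\in\ker\varphi}O(n)\Lambda$ is nonzero, since the
rank is at least two. It satisfies $AI\subset I$, so it is two--sided by
(\ref{inv}). Suppose $I\neq\Lambda$. Then $\Lambda=\Lambda'[c^{\pm1}]$ and
$I\subset(c-\lambda)\Lambda$ for some $\lambda\in\Co^*$. Write a nonzero
$n\in\ker\varphi$ as $(c-\lambda)^jn'$, with $n'\in\Lambda^d$ not divisible by
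$c-\lambda$. Choose a unit $s$ of $\Lambda$ with $sn'\in A^d$. The linear
equations that define $\ker\varphi$ inside $A^d$ hold for $sn'$. But its
coordinates are not all in $(c-\lambda)\Lambda$, a contradiction. \fidi

The next lemma extends to modules a familiar property of pencils of matrices.
From now on $\ell$ denotes the length of a module.

\begin{lemma}\label{pencil}
Let $f,g:V\to L$ be maps of right modules over an algebra, with
$\ell(L)<\infty$. For all but finitely many $\lambda\in\Co$,
$$
\ell(\im(f+\lambda g))\geq\ell(\im f+g(\ker f))\;.
$$
\end{lemma}
\pf Put $r(\lambda)=\ell(\im(f+\lambda g))$. Let $\xi$ be a central variable, and
let $I_N\subset\bigoplus_{i\leq N}L\xi^i$ be the image of
$\bigoplus_{i<N}V\xi^i$ under $f+\xi g$. Filtering by the order in $\xi$ gives
$\ell(I_N)\geq Nr(0)$. Evaluation at distinct points
$\lambda_1,\ldots,\lambda_N$ maps $I_N$ into $\bigoplus_i\im(f+\lambda_ig)$, with
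kernel contained in $L\prod_i(\xi-\lambda_i)$. Hence
$Nr(0)\leq\sum_ir(\lambda_i)+\ell(L)$. So $r(\lambda)<r(0)$ for at most $\ell(L)$
values of $\lambda$. Apply this to the induced maps into $L/g(\ker f)$, and note
that $g(\ker f)\subset\im(f+\lambda g)$ for $\lambda\neq0$. \fidi

Let $S\subset\Lambda$ be Noetherian domains. We say that $\Lambda$ is a
{\it normalizing extension} of $S$ if it is a sum of subspaces $xS$ with $xS=Sx$.
Such an $x\neq0$ defines an automorphism $\theta_x$ of $S$ by
$sx=x\theta_x(s)$. For $0\neq p\in S$, the class of $x$ in $\Lambda/p\Lambda$ is
killed by $\theta_x(p)$. So $\Lambda/p\Lambda$ is a torsion right $S$--module.
By this and the symmetric statement, $S\setminus0$ is an Ore set in $\Lambda$.

We come to the elimination step. Case (a) is modelled on \cite{St}.

\begin{lemma}\label{step}
Let $\Lambda$ be admissible and a normalizing extension of a left and right
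principal ideal domain $S$. Suppose that $O(m)\Lambda+w\Lambda=\Lambda$, and that
$\varphi(m)\Lambda\cap S\neq0$ for some $\varphi\in{\rm Hom}_A(M,A)$. Assume one
of the following.
\begin{itemize}
\item[{\rm(a)}] $S$ is simple, and it is generated by $S\cap A$ and the inverses
of some elements of $S\cap A$.
\item[{\rm(b)}] $S=\Lambda=\D[c^{\pm1}]$, with $\D$ a division algebra with
centre $\Co$ and $c$ a central variable.
\item[{\rm(c)}] $S=K[h^{\pm1}]$ is a commutative Laurent polynomial ring over a
field $K\supset\Co$. There are nonzero $u_\pm\in A$ that commute with $K$, with
$hu_\pm=\mu_\pm u_\pm h$ for scalars $\mu_\pm\in\Co^*$ that are not roots of
unity, and $u_+^N\Lambda+u_-^N\Lambda=\Lambda$ for all $N$.
\end{itemize}
Then $O(m')\Lambda=\Lambda$ for some shift $m'$ of $m$.
\end{lemma}
\pf Fix $0\neq p\in\varphi(m)\Lambda\cap S$, and elements $n^i$ as in Lemma
\ref{kernel}. We only use shifts $m'=m+wn$ with $n\in\ker\varphi$. For each of
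them $J=O(m')\Lambda$ contains $p\Lambda$, and $J+w\Lambda=\Lambda$.

\smallskip
{\it Cases} (a) {\it and} (b). Put $S_0=S\cap A$ and
$F=\sum_iS_0n^i\subset\ker\varphi$. The bimodule $V=\sum_{i,j}Sn^i_jS$ lies in a
finite sum of subspaces $xS=Sx$, so it is Noetherian on the right. The image $L$
of $\sum_jm_jS+wV$ in $\Lambda/p\Lambda$ is a finitely generated torsion right
$S$--module, and hence has finite length. For $n\in F$ define
$$
f_n:S^d\to L,\qquad f_n(y)=\sum_j(m_j+wn_j)y_j\;.
$$
Choose $n\in F$ with $\ell(\im f_n)$ maximal, and let $m'=m+wn$. For $s\in S_0$
apply Lemma \ref{pencil} to $f_n$ and $g(y)=\sum_jwsn^i_jy_j$. Since
$f_n+\lambda g=f_{n+\lambda sn^i}$, maximality gives
$g(\ker f_n)\subset\im f_n$.

Take $0\neq t\in S$ with $m'_jt\in p\Lambda$ for all $j$. The vector with $t$ in
position $j$ and zero elsewhere lies in $\ker f_n$. Therefore
$wS_0vtS\subset J$ for every coordinate $v=n^i_j$. In both cases $S$ is generated
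by $S_0$ and inverses of elements of $S_0$. So (\ref{inv}) gives $S_0vtS=SvtS$,
and
\begin{equation}\label{key}
w\,SvtS\subset J\;.
\end{equation}

In case (a) the nonzero bimodules $xS=Sx$ are simple, so $\Lambda$ is a
semisimple $S$--bimodule. Write $SvS=SvtS\oplus W$ as bimodules. The component of
$v$ in $W$ is killed on the right by $t$, and is thus zero. So $v\in SvtS$, and
$wv\in J$ by (\ref{key}). The elements $v$ generate $\Lambda$ as a right ideal,
whence $w\in J$ and $J=\Lambda$.

In case (b) we choose $n$ with more care. Only finitely many $c-\lambda$, with
$\lambda\in\Co^*$, divide $p$. For each of them, the $n\in F$ with
$m+wn\equiv0$ modulo $c-\lambda$ form an affine subspace $F_\lambda$, possibly
empty. It is proper: otherwise $m\equiv0$ and $wn^i\equiv0$ for all $i$, so
$w\equiv0$, contrary to $O(m)\Lambda+w\Lambda=\Lambda$. Join a point where
$\ell(\im f_n)$ is maximal to a point outside all the $F_\lambda$. By Lemma
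\ref{pencil}, almost every point of this line has both properties, and we take
$n$ to be such a point.

The nonzero ideal $SvtS$, for $v\neq0$, contains a nonzero polynomial in $c$. By
(\ref{key}) this polynomial kills $\Lambda/J$, which is generated by $w$. If
$J\neq\Lambda$, it follows that $J+(c-\lambda)\Lambda\neq\Lambda$ for some
$\lambda\in\Co^*$. As $(c-\lambda)\Lambda$ is a maximal right ideal, it contains
$J$. Then $c-\lambda$ divides $p$ and $n\in F_\lambda$, which we excluded.

\smallskip
{\it Case} (c). Since $\Lambda$ is Noetherian, we can choose $n\in\ker\varphi$ so
that $J$ is maximal among the right ideals $O(m+wn)\Lambda$. Take $0\neq t\in S$
with $m'_jt\in p\Lambda$ for all $j$, and let $u$ be $u_+$ or $u_-$. As $S$ is
commutative, $w$ and the $n^i_j$ are finite sums of elements that normalize $S$.
So each $wu^Nn^i_j$ is a sum of terms $xu^Nx'$, where $x,x'$ run over a finite
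set of normalizing elements independent of $N$. Modulo $p\Lambda$, such a term is
killed on the right by $\theta_{x'}\theta_u^N\theta_x(p)$.

The automorphism $\theta_u$ is $K$--linear and multiplies $h$ by a scalar of
infinite order. Comparing nonzero roots in an algebraic closure of $K$, we see
that $\theta_u^N\theta_x(p)$ is coprime to $\theta_{x'}^{-1}(t)$ for large $N$.
For such $N$ there is $s\in S$ that is congruent to $1$ modulo $t$ and divisible
by all the $\theta_{x'}\theta_u^N\theta_x(p)$. Then
$$
(m'_j+wu^Nn^i_j)\,s\equiv m'_j\pmod{p\Lambda}\;.
$$
Hence $O(m'+wu^Nn^i)\Lambda$ contains $J$, and by maximality it equals $J$. So
$wu^Nn^i_j\in J$ for all $i,j$, that is $wu^N\in J$. For large $N$ this holds for
both $u_+$ and $u_-$. Therefore $w\in J$ and $J=\Lambda$. \fidi

\begin{lemma}\label{strata}
Let $(A,z)$ be one of the pairs
$$
(\Pi(x,y),xy),\qquad(B/(R),X),\qquad(B/(X),R),\qquad(B,RX),
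$$
and put $A^\circ=A[z^{-1}]$. If $O(m)A^\circ+wA^\circ=A^\circ$, then $O(m')$
contains a power of $z$ for some shift $m'$ of $m$.
\end{lemma}
\pf After a shift we may assume $m\neq0$. In each case we give a chain of
Noetherian subalgebras
$A^\circ=\Gamma_0\supset\Gamma_1\supset\ldots\supset\Gamma_l=\Co$. Each is a
normalizing extension of the later ones, by monomials in the missing generators.
Let $\Lambda_i$ and $S_i$ be the localizations of $A^\circ$ and of $\Gamma_{i-1}$
at $\Gamma_i\setminus0$. The same monomials make $\Lambda_i$ a normalizing
extension of $S_i$.

We apply Lemma \ref{step} to $S_i\subset\Lambda_i$ for $i=1,\ldots,l$ in turn.
The first step can start because $S_1=\Lambda_1$ and $m\neq0$. After step $i$ we
have $O(m')\Lambda_i=\Lambda_i$. So some $\varphi(m')z^{-j}$ is a nonzero element
of $\Gamma_i$. For $i<l$ this is the hypothesis of the next step, and for $i=l$ it
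is the assertion. It remains to list the chains and to check the conditions on
$S_i$ and $\Lambda_i$. Recall that a skew Laurent ring over a division ring is a
principal ideal domain. It is simple if the automorphism has infinite order on
the centre \cite[Chapter 1]{MR}. We omit the automorphism from the notation.

\smallskip
{\it The planes.} Here $A^\circ=T$ is the quantum torus in $x,y$. It is simple
with centre $\Co$, and so are its localizations. Take
$T\supset\Co[x^{\pm1}]\supset\Co$. Then $S_1=\Co(x)[y^{\pm1}]$ satisfies (a), and
$S_2=\Co[x^{\pm1}]$ satisfies (c) with $u_\pm=y$.

\smallskip
{\it The quotients by $R$ and by $X$.} By Lemma \ref{local},
$A^\circ=T[c^{\pm1}]$ with $x=a$ and $y=b^*$. Take
$T[c^{\pm1}]\supset T\supset\Co[x^{\pm1}]\supset\Co$. Then
$S_1=\Lambda_1=(\Frac\,T)[c^{\pm1}]$ satisfies (b). The other two steps are those
for the planes, with $c^{\pm1}$ adjoined to $\Lambda$ but not to $S$.

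\smallskip
{\it The algebra $B$.} Put $Y=XR^{-1}$ and $Z=XR^{-2}$. Then
$A^\circ=\bigoplus_{i,j}\Co[Y^{\pm1},Z^{\pm1}]a^{(i)}b^{(j)}$, and
$$
Ya=aY,\qquad Za=q^2aZ,\qquad Yb=q^2bY,\qquad Zb=bZ\;.
$$
From (\ref{X}) we get, up to units of $\Co[Y^{\pm1},Z^{\pm1}]$,
\begin{equation}\label{prod}
\begin{aligned}
a^Na^{*N}&\sim\prod_{i=1}^N(Z-q^{2i}),&\quad
a^{*N}a^N&\sim\prod_{i=0}^{N-1}(Z-q^{-2i}),\\
b^Nb^{*N}&\sim\prod_{i=0}^{N-1}(Y-q^{2i}),&\quad
b^{*N}b^N&\sim\prod_{i=1}^N(Y-q^{-2i})\;.
\end{aligned}
\end{equation}

We first check that $A^\circ$ is simple, as for the localized quantum Weyl
algebras of \cite{Jo}. A nonzero ideal $I$ is stable under conjugation by $Y$ and
$Z$, so it is graded. Thus $I_0=I\cap\Co[Y^{\pm1},Z^{\pm1}]$ contains some
$f\neq0$. Suppose that $I_0$ has a zero $(Y_0,Z_0)\in(\Co^*)^2$. By (\ref{prod}),
for all $(i,j)$ in a suitable quadrant of $\Z^2$ the element $v=a^{(i)}b^{(j)}$
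has $vv^*\neq0$ at this point. Since $vfv^*=f(q^{-2j}Y,q^{-2i}Z)\,vv^*$ lies in
$I_0$, the polynomial $f$ vanishes on a Zariski dense set, which is absurd. Hence
$1\in I_0$. So $A^\circ$ and all the $\Lambda_i$ are simple.

Now take
$$
A^\circ\supset\Gamma_1=\bigoplus_i\Co[Y^{\pm1},Z^{\pm1}]a^{(i)}
\supset\Co[Y^{\pm1},Z^{\pm1}]\supset\Co[Y^{\pm1}]\supset\Co\;.
$$
The algebra $\Gamma_1$ is Noetherian, being the degree zero part of a
$\Z$--graded Noetherian algebra. The ring $S_1=(\Frac\,\Gamma_1)[b^{\pm1}]$ is
simple, because $b$ rescales the central element $Y$ of $\Frac\,\Gamma_1$. The
ring $S_2=\Co(R,X)[a^{\pm1}]$ is simple too, and both satisfy (a). Finally,
$S_3=\Co(Y)[Z^{\pm1}]$ satisfies (c) with $(u_+,u_-)=(a,a^*)$, and
$S_4=\Co[Y^{\pm1}]$ satisfies (c) with $(u_+,u_-)=(b,b^*)$. Indeed, the two
polynomials in each line of (\ref{prod}) are coprime. \fidi

\noindent
{\it Proof of Proposition \ref{shift}.} Let $M$ be a bundle of rank $r\geq2$ over
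$B$, and let $O(m)+wB=B$. By Proposition \ref{K0}, $M$ has rank $r$ over every
quotient domain of $B$. Put
$$
(s_1,\ldots,s_7)=(RX,\ R,\ X,\ ab,\ ab^*,\ a^*b,\ a^*b^*)\;.
$$
Let $J_i$ be the ideal generated by $s_1,\ldots,s_i$, with $J_0=0$. Each $s_i$ is
normal modulo $J_{i-1}$. We show by descending induction on $i$ that, after a
shift, $O(m)+J_i=B$. The case $i=0$ is the proposition.

The algebra $B/J_7$ is generated by $a,a^*,b,b^*$, and the product of any two
distinct generators is zero. It is commutative of dimension one, so Proposition
\ref{bass} gives the case $i=7$.

Suppose that $O(m)+J_i=B$ with $i\geq1$. Let $P$ be the ideal $0$, $(X)$ or $(R)$
for $i=1,2,3$ respectively, and let $P=(R,x^*,y^*)$ when $i\geq4$ and $s_i=xy$.
In every case $Ps_i\subset J_{i-1}$. For $i\geq4$ this holds because $x^*x$ and
$y^*y$ lie in $(R,X)$. Apply Lemma \ref{strata} to $(B/P,s_i)$, with $ws_i$ in
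place of $w$, and lift the resulting shift to $M$. We obtain $m'=m+ws_in$ with
$s_i^j\in O(m')+P$ for some $j$. Therefore $s_i^{j+1}\in O(m')+J_{i-1}$.

Consider the right module $N=B/(O(m')+J_{i-1})$. By normality, $Ns_i^{j+1}=0$. On
the other hand $m'\equiv m$ modulo $J_i$, so $O(m')+J_i=B$, which means
$N=Ns_i$. Hence $N=0$, and the induction is complete. \fidi

\begin{thebibliography}{99}
\bibitem{ABL} F. Arici, S. Brain, G. Landi, {\it The Gysin sequence for quantum
lens spaces}, J. Noncommut. Geom. {\bf 9} (2015), 1077--1111.
\bibitem{Ar} V.A. Artamonov, {\it Projective modules over quantum polynomial
algebras}, Russian Acad. Sci. Sb. Math. {\bf 82} (1995), 261--269.
\bibitem{Ba} H. Bass, {\it $K$--theory and stable algebra}, Publ. Math. IH\'ES
{\bf 22} (1964), 5--60.
\bibitem{Be} G. Bellamy, {\it Module structure of Weyl algebras},
arXiv:2510.19344.
\bibitem{BCDT} F. Bonechi, N. Ciccoli, L. D\c abrowski, M. Tarlini,
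{\it Bijectivity of the canonical map for the noncommutative instanton bundle},
J. Geom. Phys. {\bf 51} (2004), 71--81, arXiv:math/0306114.
\bibitem{BCT} F. Bonechi, N. Ciccoli, M. Tarlini, {\it Noncommutative instantons
on the 4--sphere from quantum groups}, Commun. Math. Phys. {\bf 226} (2002),
419--432, arXiv:math/0012236.
\bibitem{DLP} F. D'Andrea, G. Landi, C. Pagani, {\it On characteristic classes of
vector bundles over quantum spheres}, arXiv:2501.07448.
\bibitem{EE} D. Eisenbud, E.G. Evans, {\it Generating modules efficiently:
theorems from algebraic $K$--theory}, J. Algebra {\bf 27} (1973), 278--305.
\bibitem{HL} E. Hawkins, G. Landi, {\it Fredholm modules for quantum Euclidean
spheres}, J. Geom. Phys. {\bf 49} (2004), 272--293.
\bibitem{Jo} D.A. Jordan, {\it A simple localization of the quantized Weyl
algebra}, J. Algebra {\bf 174} (1995), 267--281.
\bibitem{LPR} G. Landi, C. Pagani, C. Reina, {\it A Hopf bundle over a quantum
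four--sphere from the symplectic group}, Commun. Math. Phys. {\bf 263} (2006),
65--88.
\bibitem{MR} J.C. McConnell, J.C. Robson, {\it Noncommutative Noetherian Rings},
Graduate Studies in Mathematics {\bf 30}, AMS, 2001.
\bibitem{NS} N. Nekrasov, A. Schwarz, {\it Instantons on noncommutative
$\mathbb{R}^4$, and $(2,0)$ superconformal six dimensional theory}, Commun. Math.
Phys. {\bf 198} (1998), 689--703.
\bibitem{Pe} M.A. Peterka, {\it Finitely--generated projective modules over the
$\theta$--deformed 4--sphere}, arXiv:1203.6441.
\bibitem{Sh} A.J.-L. Sheu, {\it Projections over quantum homogeneous
odd--dimensional spheres}, arXiv:1903.02989.
\bibitem{St} J.T. Stafford, {\it Module structure of Weyl algebras}, J. London
Math. Soc. (2) {\bf 18} (1978), 429--442.
\end{thebibliography}

\end{document}
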